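# A short proof of Clarke's comparison theorems for toric Landau–Ginzburg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke showed that his duality for toric Landau–Ginzburg models recovers the mirrors of Givental–Hori–Vafa, Batyrev–Borisov and Berglund–Hübsch. We prove all three comparisons from textbook toric geometry by writing down the polyhedron of the dual model. Borisov's duality of nef-partitions, an input to the earlier proofs, comes out as a by-product.

## 1. Known results and what is new

The main result of [C1] consists of three comparison theorems. The longest proof is the one for Batyrev–Borisov mirrors. It constructs an auxiliary base and bundle, and uses a limit of polar polytopes to compare the redundant inequalities of two polyhedra [C1, §6]. It then introduces nef sub-partitions and quotes three results of Borisov [Bo, Cor. 2.12, Props. 3.2 and 3.4]. The Givental comparison has a separate proof, using one-parameter subgroups in a compactified bundle.

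The simplest later treatments I know are Clarke's dual fans [C2] and their stacky version by Harder and Lee [HL]. These start from both members of a mirror pair and check that the two fans pair nonnegatively. The mirror fan is thus supplied, whereas in [C1] it must be computed from the coefficients of the potential. Both treatments also use nef-partition duality, from [BN] and [Bo] respectively.

The proof below uses two formulas, (2) and (3), each proved in a few lines.

- Formula (2), read over the integers, gives the Givental–Hori–Vafa comparison.
- The same formula, read over the reals, gives every slice of the Batyrev–Borisov polyhedron. Formula (3) then gives its whole normal fan. No inequality is tested for redundancy, and no result on nef-partitions is assumed.
- The Berglund–Hübsch polyhedron is an orthant, possibly with its corner cut off. This determines the dual for all coefficients and all admissible symmetry groups.

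What is new is this route to the theorem. Its ingredients have precedents. Formula (2) is the usual description of the fan of a split bundle, whose smooth case is also used in [C1, §7]. Its consequence (4) is a form of the duality of Cayley cones [BB, Thm. 4.6]. Formula (3) is a Legendre transform, a viewpoint developed in [Ru]. The lattice description of Krawitz's dual group [Kr] follows [Bo2, C2], and the two cases of part (C) below are Witten's phases [Wi].

Some statements in the arXiv text of [C1] need small corrections to be true. Section 5 explains each one.

## 2. Definitions and statement

### Textbook facts

For a polyhedron $S$, put $\varphi_S(u)=-\inf_{m\in S}\langle m,u\rangle$ and $S^\circ=\{\varphi_S\le1\}$. The maximal cones of the inward normal fan of $S$ are the maximal cones on which $\varphi_S$ is finite and linear.

Let $Y$ be a toric variety with dual lattices $M,N$, primitive ray generators $u_\rho\in N$ and invariant prime divisors $Y_\rho$. We use the following facts from [CLS].

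**(T1)** [§§4.3, 6.1] Let $Y$ be complete. Basepoint free Cartier divisors $\sum a_\rho Y_\rho$ correspond bijectively to lattice polytopes $\nabla$ with $\varphi_\nabla$ linear on each cone, by
$$a_\rho=\varphi_\nabla(u_\rho),\qquad \nabla=\{m:\langle m,u_\rho\rangle\ge-a_\rho\ \ \forall\rho\}.$$
The characters $\chi^m$, $m\in\nabla\cap M$, form a basis of the sections.

**(T2)** [§7.3] For such divisors $D_1,\dots,D_c$ with polytopes $\nabla_j$, the fan of $\operatorname{Tot}\bigoplus\mathcal O(-D_j)$ consists of the cones
$$\{(u,s)\in N_{\mathbb R}\times\mathbb R^c: u\in\sigma,\ s_j\ge\varphi_{\nabla_j}(u)\ \ \forall j\}$$
and their faces, where $\sigma$ runs over the fan of $Y$.

**(T3)** [§3.4] A refinement of fans gives a proper birational morphism.

**(T4)** [§5.1] Suppose the $u_\rho$ span $N_{\mathbb R}$. Consider the points $(x_\rho)$ for which the rays with $x_\rho=0$ lie in a common cone. Then $Y$ is the quotient of this set by the group $\{g:\prod g_\rho^{\langle m,u_\rho\rangle}=1\ \forall m\in M\}$, and $\chi^m=\prod x_\rho^{\langle m,u_\rho\rangle}$.

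### Clarke's dual

A *toric Landau–Ginzburg model* $(X,W,K)$ consists of:

- a toric variety $X$, with lattices $\bar M,\bar N$ and set of primitive ray generators $A\subset\bar N$;
- a regular function $W=\sum_{b\in B}w_b\chi^b$, with $B\subset\bar M$ and all $w_b\ne0$;
- a class $K\in\operatorname{Cl}(X)\otimes\mathbb C/\mathbb Z$.

Identifying $\mathbb C/\mathbb Z$ with $\mathbb C^*$ by $\exp(2\pi\sqrt{-1}\,\cdot)$, we represent $K$ by a tuple $(q_a)\in(\mathbb C^*)^A$. Put $h_b=-\frac1{2\pi}\log|w_b|$ and
$$\Pi=\{\nu\in\bar N_{\mathbb R}:\langle b,\nu\rangle+h_b\ge0\ \ \forall b\in B\},\qquad W'=\sum_{a\in A}q_a\chi^a. \tag{1}$$
The *dual model* [C1, §3] is $(X',W',K')$. Here $X'$ is the toric variety of the normal fan of $\Pi$, and $K'$ is represented by those $w_b$ for which $b$ is a facet normal. Changing the representative of $K$ changes $W'$ by a torus translation.

In every case below, some $\delta\in\bar N$ has $\langle b,\delta\rangle=1$ for all $b\in B$. So each $b$ is primitive, and large multiples of $\delta$ are interior to $\Pi$. Also $W'$ is regular, since regularity of $W$ says that $\langle B,A\rangle\ge0$. Thus the dual exists.

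### Complete intersections

Let $Y$ be complete, with $r$ rays. Let $D_j=\sum_\rho a_{j\rho}Y_\rho$, $1\le j\le c$, be basepoint free Cartier divisors with polytopes $\nabla_j$, and put $\varphi_j=\varphi_{\nabla_j}$. Let $\mathrm w$ be a section of $\mathcal V=\bigoplus\mathcal O(D_j)$, with components $\mathrm w_j=\sum_m w_{j,m}\chi^m$. Its model is
$$X=\operatorname{Tot}\mathcal V^\vee,\qquad W=\sum_{j,m}w_{j,m}\chi^{(m,e_j)},$$
with $\bar M=M\oplus\mathbb Z^c$ and $\bar N=N\oplus\mathbb Z^c$. We write $e_j$ for the standard basis of either copy of $\mathbb Z^c$, and take $\delta=\sum e_j$. By (T2),
$$A=\{\bar u_\rho\}\cup\{e_j\},\qquad \bar u_\rho=(u_\rho,a_{1\rho},\dots,a_{c\rho}).$$
The class $K$ is pulled back from $Y$, so we take $q_{e_j}=1$ and write $q_\rho$ for $q_{\bar u_\rho}$.

### The three mirror constructions

**Givental–Hori–Vafa.** Let $Y$ be smooth, and fix a basis of $\operatorname{Pic}Y$. Let $(\mu_{i\rho})_i$ and $(d_{ij})_i$ be the coordinates of $Y_\rho$ and $D_j$. The coordinates of $K$ are $Q_i=\prod_\rho q_\rho^{\mu_{i\rho}}$. Put
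$$H_Q^\times=\Big\{(x,y)\in(\mathbb C^*)^{r+c}:\prod_\rho x_\rho^{\mu_{i\rho}}=Q_i\prod_jy_j^{d_{ij}}\ \ \forall i\Big\},\qquad F=\sum_\rho x_\rho+\sum_j y_j .$$
Givental's mirror [Gi] is $(H_Q,F)$, where $H_Q$ is the closure of $H_Q^\times$ in $\mathbb C^{r+c}$.

Hori and Vafa [HV] use the potential $\sum e^{-Z_\rho}+\sum e^{-Z'_j}$, with constraints $\sum_\rho\mu_{i\rho}Z_\rho-\sum_jd_{ij}Z'_j=-\log Q_i$. This is $(H_Q^\times,F)$ in the coordinates $x_\rho=e^{-Z_\rho}$, $y_j=e^{-Z'_j}$.

**Batyrev–Borisov.** A *nef-partition* is a partition $E_1\sqcup\dots\sqcup E_c$ of the rays such that each $D_j=\sum_{\rho\in E_j}Y_\rho$ is Cartier and basepoint free. Usually $Y$ is assumed Fano, but we need only completeness.

Let $Y^*$ be given by the fan over the faces of $\nabla=\operatorname{conv}\bigcup\nabla_j$. Let $D_j^*$ be the sum of the prime divisors indexed by the nonzero vertices of $\nabla_j$. The mirror family consists of the zero loci of sections of $\mathcal V^*=\bigoplus\mathcal O(D_j^*)$. We will prove that these objects are well defined. Put
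$$\mathrm w_{BB}=\Big(1+e^{-2\pi}\sum_{0\ne m\in\nabla_j\cap M}\chi^m\Big)_{1\le j\le c}.$$

**Berglund–Hübsch.** Let $P=(p_{ik})_{0\le i,k\le n}$, $n\ge1$, be an invertible matrix of nonnegative integers with rows $p_i$. Let $l,\hat l$ be vectors of positive integers with
$$Pl=d\mathbf 1,\qquad P^T\hat l=\hat d\,\mathbf 1,\qquad d=\textstyle\sum l_k,$$
where $\mathbf 1=(1,\dots,1)$. Computing $\hat l^TPl$ in two ways gives $\hat d=\sum\hat l_i$. Consider
$$f=\sum_iw_i\prod_kx_k^{p_{ik}}+w_*x_0\cdots x_n,\qquad \hat f=\sum_kq_k\prod_i\hat x_i^{p_{ik}}+q_*\hat x_0\cdots\hat x_n,$$
where $w_0,\dots,w_n\ne0$.

Let $G$ be a group of diagonal matrices that fixes each $x^{p_i}$ and $x_0\cdots x_n$, and contains $J=\exp(2\pi\sqrt{-1}\,l/d)$. Let $\bar M$ be the lattice of exponents of $G$-invariant Laurent monomials. Its dual is $\bar N=\{\nu:\exp(2\pi\sqrt{-1}\,\nu)\in G\}$. The dual group is
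$$G^T=\{g\in(\mathbb C^*)^{n+1}:g^{P\nu}=1\ \ \forall\nu\in\bar N\}.$$
The mirror family of $\{f=0\}\subset\mathbb P(l)/G$ is $\{\hat f=0\}\subset\mathbb P(\hat l)/G^T$ [BH, Kr]. The case treated in [C1] is $G=\langle J\rangle$, for which $\mathbb P(l)/G=\mathbb P(l)$.

The model of $\{f=0\}$ is the function $W=zf$ on the total space of the orbifold line bundle $\mathcal O(-d)$:
$$\operatorname{Tot}(l,G)=\big((\mathbb C^{n+1}\setminus0)\times\mathbb C_z\big)/(\mathbb C^*\cdot G).$$
Here $\mathbb C^*$ has weights $(l,-d)$ and $G$ fixes $z$. The characters are $x^\alpha z^{l\cdot\alpha/d}$ for $\alpha\in\bar M$. So $A$ consists of the unit vectors $\epsilon_k$ and $\delta=l/d$, which are primitive because they pair to $1$ with $\mathbf 1\in\bar M$. We take $(q_0,\dots,q_n,q_*)$ to be a representative of $K$.

### The theorem

**Theorem.** *For every class $K$, the following hold.*

**(A)** *Let $Y$ be smooth, and let each $\mathrm w_j$ have Newton polytope $\nabla_j$. There is a proper birational morphism $\iota:X'\to H_Q$ with $\iota^*F=W'$. If all nonzero coefficients of $\mathrm w$ equal $1$, then $\iota$ is an isomorphism and $K'=0$.*

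**(B)** *For a nef-partition, $\nabla$ is reflexive and the $D_j^*$ form a nef-partition on $Y^*$. The dual of the model of $\mathrm w_{BB}$ is the model of the section $\big(1+\sum_{\rho\in E_j}q_\rho\chi^{u_\rho}\big)_j$ of $\mathcal V^*$. The class $K'$ is the pullback of $\sqrt{-1}$ times the anticanonical class of $Y^*$.*

**(C)** *The dual of $(\operatorname{Tot}(l,G),zf,K)$ has*
$$(X',W')=\begin{cases}(\operatorname{Tot}(\hat l,G^T),\ \hat z\hat f)&\text{if }|w_*|^{\hat d}>\prod_i|w_i|^{\hat l_i},\\[2pt] (\mathbb C^{n+1}/G^T,\ \hat f)&\text{otherwise.}\end{cases}$$
*The first is the model of the Berglund–Hübsch mirror hypersurface. The second is its affine orbifold form.*

## 3. Two formulas

**Lemma 1.** *In the complete intersection setting, $A$ generates the cone*
$$C=\{(u,s):s_j\ge\varphi_j(u)\ \ \forall j\}.$$
*If $Y$ is smooth, $A$ generates the monoid $C\cap\bar N$.*

*Proof.* The set $C$ is a convex cone containing $A$. Given $(u,s)\in C$, write $u=\sum\lambda_\rho u_\rho$ with $\lambda_\rho\ge0$, using only the rays of one cone of the complete fan. Each $\varphi_j$ is linear on that cone, so
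$$(u,s)=\sum_\rho\lambda_\rho\bar u_\rho+\sum_j\big(s_j-\varphi_j(u)\big)e_j. \tag{2}$$
All coefficients are nonnegative. They are integers if the cone is smooth and $(u,s)\in\bar N$. ∎

**Lemma 2.** *Let $\Delta_1,\dots,\Delta_c\subset N_{\mathbb R}$ be rational polytopes with full-dimensional sum $\Delta$, and put $\psi_j=\varphi_{\Delta_j}$. The maximal normal cones of the polyhedron*
$$\Big\{(u,s):s\ge0,\ u\in\sum_j(1+s_j)\Delta_j\Big\}$$
*are the sets $\{(m,t):m\in\tau,\ t_j\ge\psi_j(m)\ \forall j\}$, where $\tau$ runs over the maximal normal cones of $\Delta$. Each $\psi_j$ is linear on each $\tau$.*

*Proof.* Minimizing first over $u$, the infimum of the functional $(m,t)$ on the polyhedron is
$$\inf_{s\ge0}\ \sum_j s_j\big(t_j-\psi_j(m)\big)\ -\ \sum_j\psi_j(m). \tag{3}$$
This is finite exactly when $t_j\ge\psi_j(m)$ for all $j$. It then equals $-\sum_j\psi_j(m)=-\varphi_\Delta(m)$, so its maximal domains of linearity are as stated. Finally, if a sum of convex functions is linear on $\tau$, then so is each summand. ∎

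## 4. Proof of the theorem

### (A) Givental–Hori–Vafa

Define $\iota=(q_\rho\chi^{\bar u_\rho},\chi^{e_j}):X'\to\mathbb C^{r+c}$. Then $\iota^*F=W'$.

Dualize the exact sequence of free groups $0\to M\to\mathbb Z^r\to\operatorname{Pic}Y\to0$. This shows that the $u_\rho$ generate $N$, and that the rows of $(\mu_{i\rho})$ are a basis of their relations. Since $d_{ij}=\sum_\rho\mu_{i\rho}a_{j\rho}$, the set $A$ generates $\bar N$ with basis of relations
$$\sum_\rho\mu_{i\rho}\bar u_\rho=\sum_jd_{ij}e_j.$$
So $\iota$ maps the dense torus of $X'$ isomorphically onto $H_Q^\times$.

If all coefficients are $1$, then $K'=0$ and (1) gives $\Pi=C$. Hence $X'=\operatorname{Spec}\mathbb C[C\cap\bar N]$. By Lemma 1 the components of $\iota$ generate this algebra. So $\iota$ is a closed embedding, and its image is the closure $H_Q$ of $H_Q^\times$.

For arbitrary coefficients, the normal fan of $\Pi$ has support $\operatorname{cone}(B)=C^\vee$. It therefore refines the normal fan of $C$, and (T3) applies. ∎

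### (B) Batyrev–Borisov

Put $\Delta_j=\operatorname{conv}(\{0\}\cup\{u_\rho:\rho\in E_j\})$, $\Delta=\sum\Delta_j$ and $\psi_j=\varphi_{\Delta_j}$. Here $A$ consists of the vectors $(0,e_j)$ and $(u_\rho,e_j)$ for $\rho\in E_j$. Slicing the cone of Lemma 1 at a fixed $s\ge0$ therefore gives
$$\{u:\varphi_j(u)\le s_j\ \ \forall j\}=\sum_js_j\Delta_j. \tag{4}$$

*The mirror family is well defined.* At $s=(1,\dots,1)$, equation (4) reads $\nabla^\circ=\Delta$. Both $\nabla$ and $\Delta$ are lattice polytopes, so they are reflexive. The fan of $Y^*$ is then the normal fan of $\Delta$, and its primitive ray generators are the vertices of $\nabla=\{\sum\psi_j\le1\}$. By Lemma 2, each $\psi_j$ is linear on the cones of this fan.

Let $m$ be a nonzero vertex of $\nabla_i$. The inequalities defining $\nabla_i$ give $0\le\psi_j(m)\le\delta_{ij}$. Moreover $\sum_j\psi_j(m)$ is a positive integer, since $0$ is interior to $\Delta$. Hence
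$$\psi_j(m)=\delta_{ij}. \tag{5}$$

Every vertex of $\nabla$ is such an $m$, for some $i$. Conversely, such an $m$ lies on a facet of $\nabla$ by (5). Write it as a convex combination, with positive weights, of vertices of that facet. On the facet $\psi_i$ is linear and at most $1$, so these vertices all have $\psi_i=1$. By (5) they lie in $\nabla_i$, and so they all equal its vertex $m$.

Thus the nonzero vertices of the $\nabla_j$ partition the vertices of $\nabla$. By (5) and (T1), $D_j^*$ is the basepoint free Cartier divisor with polytope $\Delta_j$.

*The dual model.* For $\mathrm w_{BB}$, the constant terms have $h=0$ and the other terms have $h=1$. So (1) and (4) give
$$\Pi=\{(u,s):s\ge0,\ \varphi_j(u)\le1+s_j\ \forall j\}=\Big\{(u,s):s\ge0,\ u\in\sum_j(1+s_j)\Delta_j\Big\}.$$
By Lemma 2 and (T2), $X'=\operatorname{Tot}(\mathcal V^*)^\vee$. The potential is
$$W'=\sum_j\chi^{e_j}\Big(1+\sum_{\rho\in E_j}q_\rho\chi^{u_\rho}\Big).$$
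The $j$-th bracket has exponents in $\Delta_j$, so it is a section of $\mathcal O(D_j^*)$. Finally, $K'$ has coefficient $\sqrt{-1}$ on each ray $(m,e_j)$ with $m\neq0$, and coefficient $0$ on each $e_j$. This is the stated class. ∎

### (C) Berglund–Hübsch

The exponents of $W$ are $p_0,\dots,p_n$ and, if $w_*\ne0$, the vector $\mathbf 1=\sum\hat l_ip_i/\hat d$. Since $P$ is invertible, the functions $y_i=\langle p_i,\nu\rangle+h_i$ are affine coordinates on $\bar N_{\mathbb R}$. In these coordinates,
$$\Pi=\Big\{y\ge0:\ \sum_i\hat l_iy_i\ge\eta\Big\},\qquad \eta=\frac1{2\pi}\log\frac{|w_*|^{\hat d}}{\prod_i|w_i|^{\hat l_i}},$$
with $\eta=-\infty$ if $w_*=0$.

If $\eta\le0$, then $\Pi$ is an orthant. Its normal fan consists of the faces of $\operatorname{cone}(p_0,\dots,p_n)$. By (T4), $X'=\mathbb C^{n+1}/G^T$ and $\chi^\nu=\hat x^{P\nu}$.

If $\eta>0$, the corner of the orthant is cut off, so that cone is star-subdivided at $\mathbf 1$. By (T4), $\chi^\nu=\hat x^{P\nu}\hat z^{\mathbf 1\cdot\nu}$, and $X'$ is the quotient of $(\mathbb C^{n+1}\setminus0)\times\mathbb C$ by
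$$\{(g,g_*):g^{P\nu}g_*^{\mathbf 1\cdot\nu}=1\ \ \forall\nu\in\bar N\}.$$
This group contains $(\lambda^{\hat l},\lambda^{-\hat d})$ for all $\lambda\in\mathbb C^*$, and its subgroup $g_*=1$ is $G^T$. It therefore equals $\mathbb C^*\cdot G^T$, and $X'=\operatorname{Tot}(\hat l,G^T)$.

Now let $\nu$ run over $A$. The vector $P\epsilon_k$ is the $k$-th column of $P$, and $P(l/d)=\mathbf 1$. Also $\mathbf 1\cdot\nu=1$ on $A$. So $W'=\hat f$ when $\eta\le0$, and $W'=\hat z\hat f$ when $\eta>0$. ∎

## 5. Relation to the wording of [C1]

This section is not used in the proof.

**1. The hypothesis in (A).** The exponents $\mu_{i\rho}$ can be negative, so we defined $H_Q$ as a closure. It is $\operatorname{Spec}\mathbb C[\chi^a:a\in A]$, the variety used in the proof in [C1, §7].

That section assumes that the sections of $\mathcal V$ have no common zero. For $c=1$ this is our hypothesis. For $c>1$ it must be imposed on each summand, as the following example shows.

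Take the Hirzebruch surface with rays $u_1,\dots,u_4=(1,0),(0,1),(-1,2),(0,-1)$, and let $D_1=Y_1$ and $D_2=Y_1+Y_2$. Since $D_1$ is basepoint free, the sections of $\mathcal V$ have no common zero. Both section polytopes have only the lattice points $(0,0)$ and $(-1,0)$. So $\chi^{(0,1,0,0)}$ is a nonconstant unit on $X'$, for every section. On the other hand, $(-3,-1,2,2)$ is positive on $A$, so the coordinate ring of $H_Q$ is positively graded and has only constant units. Thus $X'\not\cong H_Q$.

The identification of the dense torus of $X'$ with the Hori–Vafa mirror did not use basepoint freeness, and holds in general.

**2. The constant terms in (B).** The displayed definition of $\mathrm w_{BB}$ in [C1, §9] omits the terms $1$. The proof there and the example in [C1, §10] include them, as the zero entries of the class $(\alpha',0)$. They are necessary: without them all $h_b$ equal $1$, so $\Pi$ is a translated cone and $X'$ is affine.

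**3. The group and the coefficients in (C).** The finite group in the Berglund–Hübsch construction is suppressed in [C1, §8], but it cannot be dropped. For the quintic, with $P=5I$, $G=\langle J\rangle$ and $\eta>0$, part (C) gives $\operatorname{Cl}X'=\mathbb Z\oplus(\mathbb Z/5)^3$. The total space of $\mathcal O_{\mathbb P^4}(-5)$ has class group $\mathbb Z$.

The argument in [C1, §8] compares only the matrices of the two models. Part (C) also determines exactly which coefficients give a total space.

**4. More monomials in (C).** The text of [C1, §8] speaks of using all monomials of degree $d$, although its equation for the $n+1$ dual weights requires $P$ to be square. Our argument also covers larger sets of monomials.

Let $S$ be any set of exponents of degree $d$, other than $\mathbf 1$, whose convex hull is $n$-dimensional and has $\mathbf 1$ in its relative interior. Take $G=\langle J\rangle$ and $f=x_0\cdots x_n+e^{-2\pi}\sum_{p\in S}x^p$. Split $\bar M=(\bar M\cap l^\perp)\oplus\mathbb Z\mathbf 1$ and put $\nabla=\operatorname{conv}S-\mathbf 1$. Then
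$$\Pi=\{(u,s):s\ge0,\ u\in(1+s)\nabla^\circ\}.$$
By Lemma 2, the maximal cones of $X'$ are spanned by $\mathbf 1$ and the facets of $\operatorname{conv}S$. By (T4), $W'=\hat z\hat f$ is again the transposed polynomial, where the rows of $P$ are now the vertices of $\operatorname{conv}S$. This is the extension of the transposition rule studied in [ACG]. When $\operatorname{conv}S$ is a simplex, the dual is the first model in (C).

## References

- [ACG] M. Artebani, P. Comparin, R. Guilbot, *Families of Calabi–Yau hypersurfaces in $\mathbb Q$-Fano toric varieties*, arXiv:1501.05681.
- [BB] V. Batyrev, L. Borisov, *Dual cones and mirror symmetry for generalized Calabi–Yau manifolds*, arXiv:alg-geom/9402002.
- [BN] V. Batyrev, B. Nill, *Combinatorial aspects of mirror symmetry*, arXiv:math/0703456.
- [BH] P. Berglund, T. Hübsch, *A generalized construction of mirror manifolds*, arXiv:hep-th/9201014.
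- [Bo] L. Borisov, *Towards the mirror symmetry for Calabi–Yau complete intersections in Gorenstein toric Fano varieties*, arXiv:alg-geom/9310001.
- [Bo2] L. Borisov, *Berglund–Hübsch mirror symmetry via vertex algebras*, arXiv:1007.2633.
- [C1] P. Clarke, *Duality for toric Landau–Ginzburg models*, arXiv:0803.0447.
- [C2] P. Clarke, *Dual fans and mirror symmetry*, Adv. Math. 301 (2016), 902–933; arXiv:1501.04713.
- [CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.
- [Gi] A. Givental, *Elliptic Gromov–Witten invariants and the generalized mirror conjecture*, in Integrable Systems and Algebraic Geometry, World Scientific, 1998, 107–155.
- [HL] A. Harder, S. Lee, *Irregular Hodge numbers of stacky Clarke mirror pairs*, arXiv:2408.09016.
- [HV] K. Hori, C. Vafa, *Mirror symmetry*, arXiv:hep-th/0002222.
- [Kr] M. Krawitz, *FJRW rings and Landau–Ginzburg mirror symmetry*, arXiv:0906.0796.
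- [Ru] H. Ruddat, *Mirror duality of Landau–Ginzburg models via discrete Legendre transforms*, arXiv:1204.5611.
- [Wi] E. Witten, *Phases of $N=2$ theories in two dimensions*, Nucl. Phys. B403 (1993), 159–222.
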